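\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Ad}{\mathbf{A}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\vol}{vol}
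\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mass}{Mass}
\DeclareMathOperator{\divi}{div}

\begin{document}
\title{The distribution of $a$-numbers of spectral curves in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limiting distribution of the $a$-number of smooth spectral curves of any fixed degree $n$, over any fixed finite field of characteristic two. For covers of the line the answer is an explicit product. It differs from the prediction of Cais, Ellenberg and Zureick-Brown for every $n$, and tends to that prediction as $n \to \infty$. The formula follows from an equidistribution theorem for the square root of the inverse different, which holds over an arbitrary base curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Overview}
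Let $k=\BF_q$ be a finite field of characteristic two and fix $n \geq 2$. For $e \geq 1$ consider the curves
\begin{equation} \label{eq:curve}
C_f : \quad y^n + f_1(t) y^{n-1} + \ldots + f_n(t) = 0, \qquad f_i \in k[t], \quad \deg f_i \leq ie,
\end{equation}
in the total space of $\CO_{\p^1}(e)$. A smooth $C_f$ is a degree $n$ cover of $\p^1$ of genus $(n-1)(ne-2)/2$. Its $a$-number $a(C_f)$ is the dimension of the kernel of the Cartier operator on regular differentials. It vanishes exactly when $C_f$ is ordinary. We are interested in the limits
\[
P_n(a) = \lim_{e \to \infty} \frac{\#\{ f : C_f \text{ is smooth and } a(C_f)=a \}}{\#\{ f : C_f \text{ is smooth} \}},
\]
in which the field stays fixed while the genus grows.

Cais, Ellenberg and Zureick-Brown \cite{CEZ} introduced a model of random principally quasi-polarized $p$-divisible groups. The $a$-number in their model has generating series
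\begin{equation} \label{eq:CEZ}
\sum_{a \geq 0} P_{\infty}(a) z^a = \prod_{i \geq 1} \frac{1+z q^{-i}}{1+q^{-i}}.
\end{equation}
They asked to what extent Jacobians of curves follow this model, and their experiments indicated that hyperelliptic curves do not. For a given family of curves it is already a problem to show that the proportion of ordinary members has a limit, see \cite[Question 1.3]{Sankar}.

Sankar \cite{Sankar} solved this problem for Artin--Schreier curves and for superelliptic curves of odd prime degree in characteristic two. The limit is zero in all these cases, except for double covers in characteristic two. A complete distribution was found by Garton, Thunder and Weir:

\begin{thm}[\cite{GTW}] \label{thm:GTW}
Let $Q$ be a power of $3$. Among the curves $y^2=f(t)$ with $f \in \BF_Q[t]$ monic and cubefree of degree $d$, the proportion whose smooth model has $a$-number $a$ tends, as $d \to \infty$, to $1-Q^{-1}$ if $a=0$ and to $Q^{1-2a}(1-Q^{-2})$ if $a>0$.
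\end{thm}

These results concern cyclic covers, where the Cartier operator can be described in terms of a single function of $t$. We obtain the following formula for the curves \eqref{eq:curve}, on which no symmetry is imposed. For a closed point $v$ we write $q_v = q^{\deg v}$.

\begin{thm} \label{thm:line}
Let $r = \lfloor (n-1)/2 \rfloor$. The limits $P_n(a)$ exist, and
\[
\sum_{a \geq 0} P_n(a) z^a = Z_n(z) \prod_{i=1}^{r} \frac{(1-q^{1-2i})(1+z q^{-i})}{1-z q^{-r-i}},
\]
where
\begin{itemize}
\item $Z_n(z)=1$ if $n$ is odd, and
\item if $n$ is even, then $Z_n(z)$ is the product over the closed points of $\p^1$ given by
\[
Z_n(z) = \prod_{v} \left( 1 - \frac{1-z^{\deg v}}{(1+q_v^{-1})(q_v^n - z^{\deg v})} \right).
\]
\end{itemize}
\end{thm}

Setting $z=0$ and letting $n$ grow gives the comparison with the random model.

\begin{cor} \label{cor:ordinary}
The limiting proportion of ordinary curves is positive and equals
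\[
P_n(0) = \prod_{i=1}^{r} (1-q^{1-2i}) \cdot
\begin{cases}
1 & \text{if $n$ is odd}, \\
\prod_v \left( 1 - \frac{1}{q_v^{n-1}(q_v+1)} \right) & \text{if $n$ is even}.
\end{cases}
\]
For every $n$ the distributions $P_n$ and $P_{\infty}$ are different. For every $a$ we have $\lim_{n \to \infty} P_n(a) = P_{\infty}(a)$.
\end{cor}

In this family the deviation from \eqref{eq:CEZ} is therefore an effect of the bounded degree. For $q=2$ the proportions, rounded to four places, are as follows.
\[
\begin{array}{c|ccccccc}
n & 2 & 3 & 4 & 5 & 6 & 7 & \infty \\ \hline
P_n(0) & 0.5236 & 0.5000 & 0.4385 & 0.4375 & 0.4239 & 0.4238 & 0.4194
\end{array}
\]

\subsection{The square root of the inverse different} \label{subsec:intro different}
Theorem~\ref{thm:line} follows from a finer statement, valid over every base. Let $B$ be a smooth projective geometrically connected curve of genus $\gamma$ over $k$. Let $L$ be a line bundle of positive degree on $B$ and set
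\[ \CA_L = \bigoplus_{i=1}^{n} H^0(B,L^i). \]
Each $f \in \CA_L$ defines a spectral curve $\pi : C_f \to B$ in the total space of $L$, with equation $y^n + f_1 y^{n-1} + \ldots + f_n=0$. We call $f$ \emph{good} if $C_f$ is smooth and $\pi$ is separable.

In characteristic two the different of a separable cover is an even divisor $2R$. For good $f$ the trace form $b(x,x') = \Tr(xx')$ is hence a perfect pairing on the rank $n$ bundle
\[ E_f = \pi_{\ast} \CO_{C_f}(R). \]
This bundle determines the $a$-number. If $\Theta_B$ is the canonical theta characteristic of $B$, then
\begin{equation} \label{eq:a number}
a(C_f) = h^0(B, E_f \otimes \Theta_B),
\end{equation}
see Section~\ref{subsec:theta}.

The trace form satisfies $b(x,x) = \Tr(x)^2$. Accordingly, an \emph{admissible bundle} is a rank $n$ vector bundle $E$ on $B$ with a perfect symmetric form $b : E \times E \to \CO_B$ such that
\[ b(x,x) = b(\varepsilon,x)^2 \quad \text{for all local sections } x, \]
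for some non-zero section $\varepsilon \in H^0(B,E)$. The section $\varepsilon$ is unique, and we write $D(E)$ for its divisor of zeros. If $n$ is odd, then $D(E)=0$ by Lemma~\ref{lemma:forms}. Isomorphisms of admissible bundles are always isometries. For an effective divisor $D$ we put
\[ \Mass(D) = \sum_{E \,:\, D(E)=D} \frac{1}{|\Aut E|}, \]
which is finite by \eqref{eq:mass} below.

Define a probability distribution $\rho_v$ on $\BZ_{\geq 0}$ for each closed point $v$ of $B$. If $n$ is odd, let $\rho_v(0)=1$. If $n$ is even, let
\begin{equation} \label{eq:rho}
\sum_{i \geq j} \rho_v(i) = \frac{q_v^{-nj}}{1+q_v^{-1}} \qquad \text{for all } j \geq 1.
\end{equation}
Since $\sum_v q_v^{-n}$ converges, $\rho(D) = \prod_v \rho_v(\ord_v D)$ is a probability distribution on the effective divisors of $B$.

\begin{thm} \label{thm:main}
For every admissible bundle $E$ we have
\[
\lim_{\deg L \to \infty} \frac{\#\{ f \in \CA_L \textup{ good} : E_f \cong E \}}{\#\{ f \in \CA_L \textup{ good} \}}
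= \frac{\rho(D(E))}{\Mass(D(E))} \cdot \frac{1}{|\Aut E|}.
\]
These limits sum to $1$, so the distribution of $E_f$ converges in total variation.
\end{thm}

By \eqref{eq:a number}, the $a$-number has a limiting distribution over every base curve. For odd $n$ the theorem says that $E_f = \CO_B \oplus V$, where the symplectic bundle $V$ becomes equidistributed with weights proportional to $1/|\Aut V|$.

The proof counts pairs $(E,T)$, with $T : E \to E \otimes L$ self-adjoint, in two ways. For fixed $E$ the maps $T$ form a vector space. For a fixed good characteristic polynomial there is exactly one pair with $E$ admissible, and it has no automorphisms. This gives a lower bound for the frequency of each $E$. Because the Tamagawa number of the symplectic group is $1$, these lower bounds add up to $1$. They are therefore sharp, and no separate estimate for very unstable bundles is needed.

Several ingredients come from earlier work. The spectral correspondence is that of Beauville, Narasimhan and Ramanan \cite{BNR}. Orbits of self-adjoint operators were studied away from characteristic two by Bhargava and Gross \cite{BG}. The combination of a constant Jacobian with a Tamagawa number is due to Bhargava and Shankar \cite{BS}, see \cite{HLN} for function fields. Bhargava and Harron \cite{BH} used orbit parametrizations to prove equidistribution of lattices attached to number fields. For an individual plane curve, the link between ordinarity and symmetric determinantal equations in characteristic two appears in work of Ishitsuka and Ito \cite{II} and of Joshi \cite{Joshi}. The sieve is that of Ekedahl \cite{Ekedahl} and Poonen \cite{Poonen}.

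\subsection{Plan of the paper}
Section~\ref{sec:background} collects two $q$-series identities and the sieve. Section~\ref{sec:forms} classifies admissible forms and their self-adjoint operators. In Section~\ref{sec:counting} we compute the local and global volumes and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:line} and its corollary are derived in Section~\ref{sec:line}.

\subsection{Open questions}
Our results are restricted to spectral covers and to characteristic two. We do not treat the family of all degree $n$ covers of $B$. We also do not determine the distribution of the $2$-rank or of the Ekedahl--Oort type, for which \cite{CEZ} makes predictions as well.

\section{Background} \label{sec:background}
\subsection{Conventions}
We write $K = k(B)$ and let $\Ad$ be its ring of adeles. For a closed point $v$ of $B$ we denote by $K_v$, $\CO_v$ and $\kappa_v$ the completion, its valuation ring and the residue field. Haar measure on $K_v$ is normalized by $\vol(\CO_v)=1$. The fields $K$ and $K_v$ have degree two over their subfields of squares. We put
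\[ N = \frac{n(n+1)}{2}, \qquad r = \left\lfloor \frac{n-1}{2} \right\rfloor, \qquad u = q^{-1}. \]
Let $\CS \cong \BA^N$ be the $k$-variety of symmetric $n \times n$ matrices and $\CA \cong \BA^n$ that of monic polynomials of degree $n$. The characteristic polynomial is a morphism $\chi : \CS \to \CA$, written $T \mapsto \chi_T$. A symplectic bundle is a vector bundle with a perfect alternating $\CO_B$-valued form.

\subsection{Two $q$-series identities}
For a sequence of integers $\mu = (\mu_1 \geq \ldots \geq \mu_s \geq 0)$ let $w_{\mu}(q)$ be the number of flags in $\BF_q^s$ whose graded pieces have as dimensions the multiplicities of the distinct entries of $\mu$. It is a polynomial in $q$. Set $\ell(\mu) = \sum_i (s+1-2i)\mu_i$ and $|\mu| = \sum_i \mu_i$.

\begin{lemma} \label{lemma:qseries}
We have
\begin{gather}
\sum_{\mu} w_{\mu}(q)\, u^{\ell(\mu)} X^{|\mu|} = \prod_{i=0}^{s-1} \frac{1}{1-u^i X}, \label{eq:hey} \\
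\sum_{s=0}^{r} z^s u^{s(s+1)/2} \prod_{i=1}^{s} \frac{1-u^{2(r+1-i)}}{(1-u^i)(1-z u^{2r+1-i})} = \prod_{i=1}^{r} \frac{1+z u^i}{1-z u^{r+i}}. \label{eq:chu}
\end{gather}
\end{lemma}
\begin{proof}
The number of sublattices of cotype $\mu$ in $\BF_q[[t]]^s$ is $q^{\ell(\mu)} w_{\mu}(q^{-1})$. The generating series of all sublattices by colength is $\prod_{i=0}^{s-1} (1-q^i X)^{-1}$, see \cite[Ch.~V]{Macdonald}. In each degree in $X$ this gives an identity of Laurent polynomials in $q$. Replacing $q$ by $q^{-1}$ yields \eqref{eq:hey}.

With $(x;q)_s = \prod_{i=0}^{s-1}(1-xq^i)$, the $q$-Chu--Vandermonde sum \cite[(1.5.2)]{GR} reads
\[
\sum_{s=0}^{r} \frac{(q^{-r};q)_s (\beta;q)_s}{(q;q)_s (c;q)_s} \left( \frac{c q^r}{\beta} \right)^s = \frac{(c/\beta;q)_r}{(c;q)_r}.
\]
Equation \eqref{eq:chu} is the case $\beta = -q^{-r}$, $c = zq^{-2r}$.
\end{proof}

\subsection{The geometric sieve}
We need the following form of the sieve of \cite{Ekedahl, Poonen}, and include the proof.

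\begin{prop} \label{prop:sieve}
Let $U \subset B$ be a non-empty affine open subset, and let $Z \subset \BA^m_U$ be a closed subset whose generic fiber has codimension at least $2$. Let $G$ range over the effective divisors supported outside $U$. Denote by $\eta(d,G)$ the proportion of $x \in H^0(\CO_B(G))^m$ such that $x(v) \in Z$ for some closed point $v \in U$ of degree greater than $d$. Then
\[ \lim_{d \to \infty} \limsup_{\deg G \to \infty} \eta(d,G) = 0. \]
\end{prop}
\begin{proof}
Let $h = \deg G$ be large. If $\deg v \leq h/2$, then $H^0(\CO_B(G)) \to \kappa_v$ is surjective. For all but finitely many $v$ the fiber of $Z$ has $O(q_v^{m-2})$ points over $\kappa_v$, uniformly in $v$. For large $d$, the points with $d < \deg v \leq h/2$ therefore contribute $O(\sum_{\deg v > d} q_v^{-2}) = O(q^{-d})$.

We show by induction on $m$ that the contribution of the points of degree greater than $h/2$ tends to zero with $h$. Components of $Z$ which do not dominate $U$ are irrelevant, and this settles $m \leq 1$. So assume that $Z$ is irreducible and dominates $U$. Write $x=(x',x_m)$ and let $Z' \subset \BA_U^{m-1}$ be the closure of the projection of $Z$. If the generic fiber of $Z'$ has codimension at least $2$, the induction hypothesis applies.

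Otherwise $Z \to Z'$ is generically finite. Choose a non-zero polynomial $F_1(x')$ vanishing on $Z'$. Choose also a polynomial $F_2(x',x_m)$ vanishing on $Z$ whose leading coefficient $F_3(x')$ with respect to $x_m$ does not vanish identically on $Z'$. By induction we may discard those $x'$ that meet $Z' \cap \{F_3=0\}$ at a point of degree greater than $h/2$. We may also discard those with $F_1(x')=0$ in $K$, whose proportion is $O(q^{-h})$.

For each remaining $x'$ the function $F_1(x')$ has a polar divisor of degree $O(h)$, and hence $O(1)$ zeros $v$ of degree greater than $h/2$. At such a point the condition $x(v) \in Z$ leaves $O(1)$ values for $x_m(v)$. By Riemann--Roch the image of $H^0(\CO_B(G))$ in $\kappa_v$ has dimension at least $h/2-\gamma$. So these values are taken by a proportion $O(q^{-h/2})$ of the $x_m$.
\end{proof}

\section{Trace forms in characteristic two} \label{sec:forms}
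\subsection{The canonical theta characteristic} \label{subsec:theta}
The facts in this subsection are classical, see \cite{Mumford, SV}. The derivative of a Laurent series over a finite field of characteristic two involves only even powers of the variable, so it is a square. Let $X$ be a smooth projective geometrically connected curve over $k$ and let $t \in k(X)$ be a non-square. Then $\divi(dt)$ is even, and the canonical theta characteristic is
\[ \Theta_X = \CO_X\left( \tfrac{1}{2} \divi(dt) \right). \]
Every function has the form $g_0^2 + t g^2$, so the exact differentials are the $g^2 dt$. Such a differential is regular if and only if $g \in H^0(X,\Theta_X)$. The kernel of the Cartier operator consists of the exact differentials, and therefore $a(X) = h^0(X,\Theta_X)$.

Now let $f \in \CA_L$ be good. The curve $C_f$ is geometrically connected because $\pi_{\ast}\CO_{C_f} = \bigoplus_{i=0}^{n-1} L^{-i}$. A non-square $t \in K$ remains a non-square on $C_f$, and the different is the divisor
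\[ \divi_{C_f}(dt) - \pi^{\ast} \divi_B(dt) = 2R. \]
Hence $\Theta_{C_f} \cong \pi^{\ast}\Theta_B \otimes \CO(R)$, and \eqref{eq:a number} follows from the projection formula.

For any divisor $R'$ on $C_f$, the dual of $\pi_{\ast}\CO(R')$ under the trace form is $\pi_{\ast} \CO(2R-R')$. So the trace form is perfect on $E_f$. Since $\Tr(x^2) = \Tr(x)^2$, the bundle $E_f$ is admissible with $\varepsilon=1$.

\subsection{Admissible forms}
Let $A$ be a field containing $k$, or one of the rings $\CO_v$. Let $b$ be a perfect symmetric form on a free $A$-module $E$ of rank $n$. We call $b$ admissible if there is a vector $\varepsilon \neq 0$ such that $b(x,x) = \delta(x)^2$ for all $x$, where $\delta = b(\varepsilon,-)$. Every isometry preserves $\delta^2$, and hence preserves $\delta$ and $\varepsilon$. If $A = \CO_v$, let $j(E)$ be the largest integer $j$ such that $\varepsilon$ is divisible in $E$ by the $j$-th power of a uniformizer.

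\begin{lemma} \label{lemma:forms}
Let $(E,b)$ be admissible.
\begin{enumerate}
\item[(i)] If $n$ is odd, then $b(\varepsilon,\varepsilon)=1$ and $E$ is the orthogonal sum of $A\varepsilon$ and the symplectic module $\ker \delta$.
\item[(ii)] If $n$ is even, then $\delta(\varepsilon)=0$, the form $\omega = b + \delta \otimes \delta$ is perfect and alternating, and $\delta = \omega(\varepsilon,-)$. The isometries of $b$ are the isometries of $\omega$ which fix $\varepsilon$.
\item[(iii)] Over a field, any two admissible forms of rank $n$ are isometric. Over $\CO_v$ they are isometric if and only if they have the same invariant $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\delta(\varepsilon) = b(\varepsilon,\varepsilon) = \delta(\varepsilon)^2$, so $\delta(\varepsilon)$ is $0$ or $1$. If it is $1$, then $A\varepsilon$ splits off, and $b$ is perfect and alternating on the complement $\ker\delta$. Thus $n$ is odd. If it is $0$, then $\omega(x,x') = b(x + \delta(x)\varepsilon, x')$, and $x \mapsto x + \delta(x)\varepsilon$ is an involution. So the alternating form $\omega$ is perfect and $n$ is even. In this case $\omega(\varepsilon,-) = \delta$, so $b$ is recovered from $(\omega,\varepsilon)$. This proves (i) and (ii).

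A perfect alternating form over $A$ has a symplectic basis, and any primitive vector can be taken as the first basis vector. This gives (iii).
\end{proof}

The standard form $\sum_i x_i x_i'$ on $k^n$ is admissible, with $\varepsilon = (1,\ldots,1)$. Its self-adjoint operators are the symmetric matrices. Let $H$ be the algebraic group $\Sp(\ker\delta)$ if $n$ is odd, and the stabilizer of $\varepsilon$ in $\Sp(\omega)$ if $n$ is even. Then
\begin{equation} \label{eq:H}
H \cong \Sp_{2r} \ltimes H_u,
\end{equation}
where $H_u$ is trivial for odd $n$ and is a split unipotent group of dimension $n-1$ for even $n$. The group $H$ is smooth and connected of dimension $N-n$, and it has no non-trivial characters. It fixes $\varepsilon$ and acts on $\CS$ by conjugation. By Lemma~\ref{lemma:forms}, its points over any field are exactly the isometries of the standard form.

\subsection{Self-adjoint operators}
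The next lemma is the point at which the argument differs from its counterpart in odd characteristic. There, one characteristic polynomial usually corresponds to many orbits.

\begin{lemma} \label{lemma:orbit}
Let $\Phi$ be $K$ or $K_v$, let $f \in \Phi[y]$ be monic and separable of degree $n$, and set $M_f = \Phi[y]/(f)$.
\begin{enumerate}
\item[(i)] Let $(E,b)$ be admissible over $\Phi$ and let $T$ be a self-adjoint operator on $E$ with $\chi_T=f$. There is a unique isometry from $E$ to $M_f$, with its trace form, which takes $T$ to multiplication by $y$.
\item[(ii)] Suppose that $\Phi=K_v$, that $f \in \CO_v[y]$ and that $\CO_v[y]/(f)$ is regular. Then $M_f$ contains exactly one self-dual $\CO_v$-lattice stable under $y$, namely $\Lambda_f = \fd^{-1/2}$, where $\fd$ is the different.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) As $f$ is separable, $E$ is free of rank one over $M_f$. After choosing a generator we have $b(x,x') = \Tr(\alpha x x')$ for a unit $\alpha \in M_f$, because $T$ is self-adjoint. Let $t \in \Phi$ be a non-square. Since $M_f$ is \'etale over $\Phi$, we can write $\alpha = \alpha_0^2 + t \alpha_1^2$ with $\alpha_0,\alpha_1 \in M_f$. Then
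\[ b(x,x) = \Tr(\alpha_0 x)^2 + t \Tr(\alpha_1 x)^2. \]
The left side is a square for every $x$. Hence $\Tr(\alpha_1 x)=0$ for every $x$, and $\alpha_1=0$. Multiplication by $\alpha_0$ is the required isometry. Two such isometries differ by an element of $M_f$ with square $1$, and the only such element in a reduced ring of characteristic two is $1$.

(ii) The ring $\CO_v[y]/(f)$ is the maximal order of $M_f$. The lattices stable under $y$ are its fractional ideals $I$, and the dual of $I$ is $\fd^{-1} I^{-1}$. So $I$ is self-dual if and only if $I^2 = \fd^{-1}$. On each factor of $M_f$, the different is generated by the derivative of a uniformizer of $K_v$ with respect to a uniformizer of that factor. This derivative is a square, so there is exactly one solution $I$.
\end{proof}

For an admissible bundle $E$ let $\CS(E)$ be its bundle of self-adjoint endomorphisms. It is isomorphic to the bundle of symmetric bilinear forms on $E$. Since $E$ is self-dual, $\CS(E)$ has rank $N$ and degree $0$. A section $T$ of $\CS(E) \otimes L$ has a characteristic polynomial $\chi_T \in \CA_L$.

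\begin{prop} \label{prop:bijection}
For every admissible bundle $E$ we have
\[
\#\{ f \in \CA_L \textup{ good} : E_f \cong E \} = \frac{ \#\{ T \in H^0(\CS(E) \otimes L) : \chi_T \textup{ is good} \} }{|\Aut E|}.
\]
\end{prop}
\begin{proof}
Given a good $f$ and an isometry $E \to E_f$, multiplication by $y$ defines a section $T$ with $\chi_T=f$. Conversely, let $T$ have good characteristic polynomial $f$. After trivializing $L$ at the generic point, Lemma~\ref{lemma:orbit}(i) gives a unique isometry between the generic fibers of $E$ and $E_f$ which takes $T$ to $y$. By Lemma~\ref{lemma:orbit}(ii) it identifies the completions of $E$ and $E_f$ at every closed point. So the sections $T$ with $\chi_T$ good are in bijection with the pairs consisting of a good $f$ and an isometry $E \to E_f$.
\end{proof}

\section{Counting spectral curves} \label{sec:counting}
\subsection{Two volume formulas}
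Let $dT$ and $df$ be the coordinate volume forms on $\CS$ and $\CA$, and let $dh$ be an invariant volume form on $H$ defined over $k$. As $H$ has no non-trivial characters, $dh$ is bi-invariant and $dT$ is $H$-invariant. We use the same symbols for the induced measures on $K_v$-points.

Let $\CA^{\circ} \subset \CA$ be the locus of separable polynomials and let $\CS^{\circ} = \chi^{-1}(\CA^{\circ})$. For $f \in \CA^{\circ}(K_v)$ the trace form on $M_f$ is isometric to the standard form, by Lemma~\ref{lemma:forms}(iii). Hence there is a matrix $T_f \in \CS(K_v)$ with characteristic polynomial $f$.

\begin{prop} \label{prop:jacobian}
For every measurable function $\varphi \geq 0$ on $\CS(K_v)$ we have
\[
\int_{\CS(K_v)} \varphi \, dT = \int_{\CA^{\circ}(K_v)} \int_{H(K_v)} \varphi(h T_f h^{-1}) \, dh \, df.
\]
\end{prop}
\begin{proof}
We first show that $\chi : \CS^{\circ} \to \CA^{\circ}$ is an $H$-torsor. Over an algebraically closed field, the eigenlines of $T \in \CS^{\circ}$ are pairwise orthogonal. They are therefore non-isotropic, and each contains a unique vector of norm $1$. So $H$ acts simply transitively on the geometric points of each fiber, and every fiber contains a diagonal matrix.

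Let $T$ be diagonal with distinct entries. The differential of $\chi$ at $T$ is an isomorphism on diagonal matrices, so $\chi$ is smooth on $\CS^{\circ}$. If $\xi \in \mathrm{Lie}(H)$ commutes with $T$, then $\xi$ is diagonal, and $\xi \varepsilon = 0$ forces $\xi=0$. The action map
\[ H \times \CS^{\circ} \to \CS^{\circ} \times_{\CA^{\circ}} \CS^{\circ} \]
is thus a morphism between smooth varieties of the same dimension, with injective differential, which is bijective on geometric points. It is an isomorphism.

It follows that the form $dT/df$ on the fiber over $f$ equals $J(f)\, dh$, for an invertible regular function $J$ on $\CA^{\circ}$ defined over $k$. The scaling $T \mapsto \lambda T$ commutes with $H$. It multiplies $dT$ by $\lambda^N$ and $df$ by $\lambda^{1+2+\ldots+n} = \lambda^N$. So $J$ is weighted homogeneous of degree zero.

The complement of $\CA^{\circ}$ is an irreducible hypersurface, since it is the image of $(c,g) \mapsto (y-c)^2 g(y)$. Hence $J$ is a constant times a power of its reduced equation. That equation has positive weighted degree, so $J \in k^{\times}$ and $|J|_v=1$. The formula follows by integrating along the fibers, as the complement of $\CS^{\circ}(K_v)$ has measure zero.
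\end{proof}

We give $H(\Ad)$ the product of the local measures $dh$. The product converges because $\vol H(\CO_v) = \prod_{i=1}^{r} (1-q_v^{-2i})$. The second formula is the Tamagawa number of the symplectic group.

\begin{thm}[Weil \cite{Weil}, Harder \cite{Harder2}] \label{thm:tamagawa}
For the product measure attached to an invariant volume form, the quotient $\Sp_{2r}(K) \backslash \Sp_{2r}(\Ad)$ has volume $q^{(\gamma-1) r(2r+1)}$.
\end{thm}

The quotient $K \backslash \Ad$ has volume $q^{\gamma-1}$, and $\Sp_{2r}(\Ad)$ preserves the measure on $H_u(\Ad)$. By \eqref{eq:H} we obtain
\begin{equation} \label{eq:vol H}
\vol\left( H(K) \backslash H(\Ad) \right) = q^{(\gamma-1)(N-n)}.
\end{equation}

By Lemma~\ref{lemma:forms}(iii), the isomorphism classes of admissible bundles are the $H(K)$-orbits of families $(\Lambda_v)$ of self-dual lattices $\Lambda_v \subset K_v^n$ with $\Lambda_v = \CO_v^n$ for almost all $v$. Under this correspondence $\ord_v D(E) = j(\Lambda_v)$. By the same lemma, the families with a given divisor $D$ form a single $H(\Ad)$-orbit.

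Fix one such family. Let $H_{\Lambda_v} \subset H(K_v)$ be the stabilizer of $\Lambda_v$ and set $\CK = \prod_v H_{\Lambda_v}$. The bundles with $D(E)=D$ correspond to the double cosets $H(K) \backslash H(\Ad) / \CK$. The image in $H(K) \backslash H(\Ad)$ of the double coset of $E$ has volume $\vol(\CK)/|\Aut E|$. So \eqref{eq:vol H} becomes
\begin{equation} \label{eq:mass}
\Mass(D) \cdot \prod_v \vol(H_{\Lambda_v}) = q^{(\gamma-1)(N-n)}.
\end{equation}

\subsection{Computation I: Local densities}
Let $\Sigma_v \subset \CA(\CO_v)$ be the set of polynomials $f$ for which $\CO_v[y]/(f)$ is regular. Since $k$ is perfect, this is the condition for a spectral curve to be smooth at all points above $v$. The lattice $\Lambda_f$ of Lemma~\ref{lemma:orbit}(ii) is defined for all $f \in \Sigma_v$ outside a set of measure zero.

\begin{lemma} \label{lemma:density}
Membership in $\Sigma_v$ depends only on $f$ modulo the square of the maximal ideal, and $\vol(\Sigma_v) = 1-q_v^{-2}$. For all $j \geq 0$ we have
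\[ \vol\{ f \in \Sigma_v : j(\Lambda_f)=j \} = (1-q_v^{-2}) \rho_v(j). \]
\end{lemma}

The first volume is the analogue of a density computed by Lenstra over $\BZ_p$, see \cite{ABZ}.

\begin{proof}
Write $\CO_v = \kappa_v[[t]]$ and $f \equiv \phi + t \psi \pmod{t^2}$, where $\phi \in \kappa_v[y]$ is monic of degree $n$ and $\deg \psi < n$. The ring $\CO_v[y]/(f)$ fails to be regular exactly when $f \in (t,g)^2$ for a monic irreducible $g \in \kappa_v[y]$. This means that $g^2 \mid \phi$ and $g \mid \psi$.

The sum of the M\"obius function $\mu(g)$ over the monic polynomials of degree $d$ is $1$ for $d=0$, is $-q_v$ for $d=1$, and vanishes for $d \geq 2$. Inclusion-exclusion gives
\[ \vol(\Sigma_v) = \sum_{\deg g \leq n/2} \mu(g) q_v^{-3 \deg g} = 1-q_v^{-2}. \]
For odd $n$ we have $j(\Lambda_f)=0$ by Lemma~\ref{lemma:forms}(i), and the proof is complete.

Let $n$ be even and $j \geq 1$. We have $j(\Lambda_f) \geq j$ if and only if $t^{-j} \in \fd^{-1/2}$, that is, if and only if $t^{2j}$ divides $\fd$. The different is generated by
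\[ \partial f / \partial y = f_1 y^{n-2} + f_3 y^{n-4} + \ldots + f_{n-1}. \]
So the condition says that $t^{2j}$ divides the $n/2$ coefficients $f_1, f_3, \ldots, f_{n-1}$. This event has volume $q_v^{-nj}$. Conditionally on it, $\phi = \phi_0^2$ and $\psi = \psi_0^2$, where $\phi_0$ is monic of degree $n/2$, where $\deg \psi_0 < n/2$, and where the pair $(\phi_0,\psi_0)$ is uniformly distributed. Then $f$ lies in $\Sigma_v$ if and only if $\phi_0$ and $\psi_0$ are coprime. This has probability
\[ \sum_{\deg g \leq n/2} \mu(g) q_v^{-2 \deg g} = 1-q_v^{-1}. \]
Dividing $q_v^{-nj}(1-q_v^{-1})$ by $1-q_v^{-2}$ gives \eqref{eq:rho}.
\end{proof}

For a self-dual lattice $\Lambda \subset K_v^n$ set
\[ \CS_{\Lambda} = \{ T \in \CS(K_v) : T\Lambda \subset \Lambda \}, \qquad m_v(\Lambda) = \vol\{ T \in \CS_{\Lambda} : \chi_T \in \Sigma_v \}. \]
If $\Lambda = g \CO_v^n$, then $\det g$ is a unit, and $\CS_{\Lambda}$ is the preimage of $\CS(\CO_v)$ under $T \mapsto g^{\mathsf{t}} T g$. This linear map has determinant $(\det g)^{n+1}$. Hence $\vol(\CS_{\Lambda})=1$, and $m_v(\Lambda)$ is the probability that a self-adjoint operator on $\Lambda$ has characteristic polynomial in $\Sigma_v$.

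\begin{prop} \label{prop:local}
We have $m_v(\Lambda) = (1-q_v^{-2}) \, \rho_v(j(\Lambda)) \vol(H_{\Lambda})$.
\end{prop}
\begin{proof}
Apply Proposition~\ref{prop:jacobian} to the indicator function of the set defining $m_v(\Lambda)$. Let $f \in \Sigma_v$ be separable, and identify $(K_v^n, T_f)$ with $(M_f,y)$. By Lemma~\ref{lemma:orbit}(ii), the operator $h T_f h^{-1}$ preserves $\Lambda$ if and only if $h \Lambda_f = \Lambda$. By Lemma~\ref{lemma:forms}(iii), the set of such $h$ is a coset of $H_{\Lambda}$ if $j(\Lambda_f) = j(\Lambda)$, and is empty otherwise. Now use Lemma~\ref{lemma:density}.
\end{proof}

\subsection{Computation II: Operators on a fixed bundle}

\begin{prop} \label{prop:global}
Let $E$ be the admissible bundle given by the family $(\Lambda_v)$. Then
\[
\lim_{\deg L \to \infty} \frac{\#\{ T \in H^0(\CS(E) \otimes L) : \chi_T \textup{ is good} \}}{\# H^0(\CS(E) \otimes L)} = \prod_v m_v(\Lambda_v).
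\]
\end{prop}
\begin{proof}
The condition $\chi_T \in \Sigma_v$ depends only on the restriction of $T$ to the divisor $2v$, and not on the trivialization of $L$ at $v$. Fix $d$. For $\deg L$ large, the global sections of $\CS(E) \otimes L$ surject onto its sections over $\sum_{\deg v \leq d} 2v$. The proportion of $T$ whose spectral curve is smooth above all points of degree at most $d$ is then $\prod_{\deg v \leq d} m_v(\Lambda_v)$.

It remains to show two things. The $T$ with inseparable $\chi_T$ have density zero, and the upper density of the $T$ whose spectral curve is singular above some point of degree greater than $d$ tends to zero as $d \to \infty$.

\medskip
\noindent\emph{Step 1: Coordinates.}
Choose a non-empty affine open subset $U \subset B$ such that $\Pic(U)=0$, such that $E|_U$ is isometric to the standard form, and such that there is $t \in \CO(U)$ with $dt$ nowhere zero on $U$. Fix a closed point $v_0 \notin U$. The quotient of $\Pic(B)$ by the class of $2v_0$ is finite. We may therefore assume that $L = \CO_B(D_0 + 2l v_0)$, where $D_0$ is a fixed divisor supported outside $U$ and $l \to \infty$.

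Over $U$ a section $T$ is a symmetric matrix with entries in $\CO(U)$. Since $dt$ has no zeros on $U$, there is a unique expression
\[ T = X^{(2)} + t Y^{(2)}, \qquad X,Y \in \CS(\CO(U)), \]
where the superscript means that every entry is squared. Then $dT/dt = Y^{(2)}$. This way of separating a function from its derivative is taken from \cite{Poonen}.

Let $F$ be the absolute Frobenius of $B$ and let $\CV = \CS(E)(D_0)$. The coordinates $(X,Y)$ trivialize $F_{\ast}\CV$ over $U$. They embed $F_{\ast}\CV$ in $\CO_B(D_1)^{2N}$ for some effective divisor $D_1$ supported outside $U$. By the projection formula we get an inclusion of groups
\[ H^0(\CV(2l v_0)) = H^0((F_{\ast}\CV)(l v_0)) \subset H^0(\CO_B(D_1 + l v_0))^{2N}. \]
By Riemann--Roch its index is bounded independently of $l$. It suffices to prove the two assertions for the group on the right. The discriminant of $\chi_T$ is a non-zero polynomial in $(X,Y)$, so its zeros have density zero. This proves the first assertion.

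\medskip
\noindent\emph{Step 2: The singular locus.}
Let $Z \subset \CS \times \CS$ be the set of pairs $(T,T')$ for which there is a scalar $\lambda$ with
\[ \det(T-\lambda) = \tr \adj(T-\lambda) = \tr\left( \adj(T-\lambda) T' \right) = 0. \]
It is closed because $\chi_T$ is monic. By the Jacobian criterion, the spectral curve is singular above $v \in U$ if and only if the value of $(T, dT/dt)$ at $v$ lies in $Z$. We claim that $Z$ has codimension at least $2$.

Suppose first that $T-\lambda$ vanishes on a plane. The plane and $\lambda$ depend on $2(n-2)+1$ parameters. Once they are chosen, $T$ satisfies $2n-1$ independent linear conditions. This part of $Z$ has codimension at least $2$.

Suppose next that the kernel of $T-\lambda$ is the line spanned by $x$. Then $\adj(T-\lambda)$ is a non-zero multiple of $x x^{\mathsf{t}}$, and the last two equations become
\[ \sum_i x_i = 0, \qquad \sum_i x_i^2 T'_{ii} = 0. \]
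The line and $\lambda$ depend on $(n-2)+1$ parameters. Once they are chosen, there are $n$ independent conditions on $T$ and one on $T'$. This part also has codimension at least $2$, and the claim follows.

The map $(X,Y) \mapsto (X^{(2)} + tY^{(2)}, Y^{(2)})$ is finite on every fiber over $U$. So the preimage of $Z$ in $\BA_U^{2N}$ satisfies the hypothesis of Proposition~\ref{prop:sieve}. That proposition gives the second assertion.
\end{proof}

\subsection{Equidistribution}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p_L(E)$ be the quotient on the left side of the theorem, and let $p(E)$ be the right side. For $\deg L$ large, Riemann--Roch gives
\[ \# H^0(\CS(E) \otimes L) = q^{N \deg L + N(1-\gamma)}, \qquad \# \CA_L = q^{N \deg L + n(1-\gamma)}. \]
Combining Propositions~\ref{prop:bijection}, \ref{prop:local} and \ref{prop:global} with \eqref{eq:mass}, we find
\begin{align*}
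\lim_{\deg L \to \infty} \frac{\#\{ f \text{ good} : E_f \cong E\}}{\# \CA_L}
& = \frac{q^{(N-n)(1-\gamma)}}{|\Aut E|} \prod_v (1-q_v^{-2}) \, \rho_v(j(\Lambda_v)) \vol(H_{\Lambda_v}) \\
& = p(E) \prod_v (1-q_v^{-2}).
\end{align*}
In particular the good $f$ have positive lower density. On the other hand, imposing smoothness only above finitely many points and using Lemma~\ref{lemma:density} shows that
\[ \limsup_{\deg L \to \infty} \frac{\#\{ f \text{ good} \}}{\#\CA_L} \leq \prod_v (1-q_v^{-2}). \]
Hence
\begin{equation} \label{eq:lower}
\liminf_{\deg L \to \infty} p_L(E) \geq p(E) \qquad \text{for every } E.
\end{equation}

If $\rho_v(j)>0$, then Lemma~\ref{lemma:density} provides a self-dual lattice in $K_v^n$ with invariant $j$. So every divisor $D$ with $\rho(D)>0$ is of the form $D(E)$, and $\sum_E p(E) = \sum_D \rho(D) = 1$. Also $\sum_E p_L(E)=1$. Therefore
\[ \sum_E |p_L(E) - p(E)| = 2 \sum_E \max\left( p(E) - p_L(E), 0 \right). \]
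The right side tends to zero by \eqref{eq:lower} and dominated convergence.
\end{proof}

An admissible bundle $E$ determines a symplectic bundle $V(E)$ of rank $2r$. For odd $n$ it is $\varepsilon^{\perp}$. For even $n$ the saturation of $\CO_B \cdot \varepsilon$ is an isotropic line subbundle $\CO_B(D(E))$, and we set $V(E) = \varepsilon^{\perp}/\CO_B(D(E))$. By the \emph{mass distribution} we mean the probability distribution on symplectic bundles $V$ of rank $2r$ with weights proportional to $1/|\Aut V|$.

\begin{cor} \label{cor:independent}
In the limit $\deg L \to \infty$, the divisor $D(E_f)$ and the bundle $V(E_f)$ are independent. The first has distribution $\rho$ and the second has the mass distribution.
\end{cor}
\begin{proof}
Fix $D$ and a family $\Lambda = (\Lambda_v)$ with divisor $D$. By Theorem~\ref{thm:main}, the limiting distribution conditioned on $D(E)=D$ is that of $h\Lambda$, where $h \in H(K) \backslash H(\Ad)$ is chosen according to the invariant probability measure. Let $\bar{h}$ be the image of $h$ under the projection $H \to \Sp_{2r}$. Then $V(h\Lambda) = \bar{h} V(\Lambda)$, and $\bar{h}$ is distributed according to the invariant probability measure on $\Sp_{2r}(K) \backslash \Sp_{2r}(\Ad)$. The group $\Sp_{2r}(\Ad)$ acts transitively on the families of self-dual lattices in a symplectic space. So $V(h\Lambda)$ has the mass distribution, whatever $D$ is.
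\end{proof}

\section{The case of the projective line} \label{sec:line}
We now take $B = \p^1$, so that $\Theta_B = \CO(-1)$.

\begin{lemma} \label{lemma:split}
For every admissible bundle $E$ we have $h^0(E(-1)) = \deg D(E) + h^0(V(E)(-1))$.
\end{lemma}
\begin{proof}
For odd $n$ we have $E = \CO \oplus V(E)$ and $D(E)=0$. For even $n$ put $d = \deg D(E)$. Then $E/\varepsilon^{\perp} \cong \CO(-d)$, so $H^0(E(-1)) = H^0(\varepsilon^{\perp}(-1))$. The claim follows from the sequence
\[ 0 \to \CO(d-1) \to \varepsilon^{\perp}(-1) \to V(E)(-1) \to 0 \]
and the vanishing of $H^1(\CO(d-1))$.
\end{proof}

\begin{prop} \label{prop:series}
For the mass distribution on symplectic bundles $V$ of rank $2r$ over $\p^1$, the generating series of $h^0(V(-1))$ is
\[ \prod_{i=1}^{r} \frac{(1-u^{2i-1})(1+z u^i)}{1-z u^{r+i}}. \]
\end{prop}
\begin{proof}
By the theorem of Grothendieck and Harder \cite{Harder1}, the symplectic bundles on $\p^1$ are the bundles
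\[ V_{\lambda} = \bigoplus_{i=1}^{r} \left( \CO(\lambda_i) \oplus \CO(-\lambda_i) \right), \qquad \lambda_1 \geq \ldots \geq \lambda_r \geq 0. \]
We have $h^0(V_{\lambda}(-1)) = |\lambda|$. Let $P_{\lambda} \subset \Sp_{2r}$ be the parabolic subgroup defined by $\lambda$. The group $\Aut V_{\lambda}$ is an extension of the group of $k$-points of a Levi factor of $P_{\lambda}$ by a group with graded pieces $H^0(\CO(\langle \alpha,\lambda \rangle))$, one for each root $\alpha$ with $\langle \alpha,\lambda \rangle>0$. Summing over the positive roots gives
\[ |\Aut V_{\lambda}| = |P_{\lambda}(k)| \cdot q^{\sum_i 2(r+1-i)\lambda_i}. \]

Suppose that $\lambda$ has exactly $s$ non-zero entries, and let $\mu = (\lambda_1-1,\ldots,\lambda_s-1)$. Then
\[ \sum_i 2(r+1-i)\lambda_i = \ell(\mu) + (2r+1-s)(|\mu|+s). \]
The index of $P_{\lambda}(k)$ in $\Sp_{2r}(k)$ is $I_s w_{\mu}(q)$, where
\[ I_s = \prod_{i=1}^{s} \frac{q^{2(r+1-i)}-1}{q^i-1} = u^{s(s+1)/2 - s(2r+1-s)} \prod_{i=1}^{s} \frac{1-u^{2(r+1-i)}}{1-u^i} \]
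is the number of isotropic subspaces of dimension $s$ in $k^{2r}$. We apply \eqref{eq:hey} with $X = z u^{2r+1-s}$, and then \eqref{eq:chu}:
\[
|\Sp_{2r}(k)| \sum_{\lambda} \frac{z^{|\lambda|}}{|\Aut V_{\lambda}|}
= \sum_{s=0}^{r} \frac{I_s \, z^s u^{s(2r+1-s)}}{\prod_{i=1}^{s} (1-z u^{2r+1-i})}
= \prod_{i=1}^{r} \frac{1+z u^i}{1-z u^{r+i}}.
\]
At $z=1$ the right side equals $\prod_{i=1}^{r} (1-u^{2i}) / \prod_{i=1}^{2r} (1-u^i) = \prod_{i=1}^{r} (1-u^{2i-1})^{-1}$. Dividing by this value proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
A smooth $C_f$ is integral, so $f$ fails to be good only if $\partial f/\partial y$ is the zero polynomial. Such $f$ have density zero, while the good $f$ have positive density. We may therefore restrict to good $f$.

By \eqref{eq:a number} and Lemma~\ref{lemma:split} we have $a(C_f) = \deg D(E_f) + h^0(V(E_f)(-1))$. By Corollary~\ref{cor:independent} the limiting generating series exists and is the product of those of the two summands. The second is given by Proposition~\ref{prop:series}. The first is $1$ for odd $n$. For even $n$, equation \eqref{eq:rho} gives
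\[
\sum_{j \geq 0} \rho_v(j) X^j = 1 + \sum_{j \geq 1} \frac{q_v^{-nj}}{1+q_v^{-1}} (X^j - X^{j-1}) = 1 - \frac{1-X}{(1+q_v^{-1})(q_v^n - X)}.
\]
Setting $X = z^{\deg v}$ and multiplying over $v$ yields $Z_n(z)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ordinary}]
The formula for $P_n(0)$ is the case $z=0$ of Theorem~\ref{thm:line}. All factors in that theorem have non-negative coefficients and positive constant terms. For $n \geq 3$ the factor $(1-zq^{-r-1})^{-1}$ shows that $P_n(a) \geq c\, q^{-(r+1)a}$ for some $c>0$. For $n=2$ the factor of $Z_2$ at a rational point shows that $P_2(a) \geq c\, q^{-2a}$. Expanding \eqref{eq:CEZ} gives $P_{\infty}(a) = O(q^{-a(a+1)/2})$, so $P_n \neq P_{\infty}$.

As $n \to \infty$ we have $1-Z_n(0) \leq \sum_v q_v^{-n} \to 0$, so $Z_n(z) \to 1$ coefficientwise. Likewise $\prod_{i=1}^{r} (1-zq^{-r-i})^{-1} \to 1$. The convergence to \eqref{eq:CEZ} now follows from Euler's identity $\prod_{i \geq 1} (1-q^{1-2i}) = \prod_{i \geq 1} (1+q^{-i})^{-1}$.
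\end{proof}

\begin{example}
For $n=2$ the bundle $V(E_f)$ is zero. Lemma~\ref{lemma:split} and the proof of Lemma~\ref{lemma:density} give
\[ a(C_f) = \sum_v \left\lfloor \tfrac{1}{2} \ord_v(f_1) \right\rfloor \deg v, \]
where $f_1$ is viewed as a section of $\CO(e)$. This agrees with the formula of Elkin and Pries \cite{EP} for hyperelliptic curves in characteristic two.
\end{example}

\begin{example}
For $n=3$ we find $P_3(0) = 1-q^{-1}$ and $P_3(a) = q^{1-2a}(1-q^{-2})$ for $a>0$. These are the same expressions as in Theorem~\ref{thm:GTW}, with the roles of the degree and the characteristic exchanged.
\end{example}

\end{document}
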